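# Gluon Radiation into the Rapidity Gap in Weak Boson Fusion at Order $\alpha_s^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gluon radiation which remains between the tagging jets of weak boson fusion events when their rapidity separation $Y$ is large. Emission at ${\cal O}(\alpha_s)$ and ${\cal O}(\alpha_s^2)$ dies out in this limit. At ${\cal O}(\alpha_s^3)$, rescattering of the two quarks produces a flat rapidity distribution. We obtain its amplitude for any color singlet final state, together with the gluon spectrum and the central-jet-veto efficiency, exactly in the transverse momenta and the veto scale. We also find the complete ${\cal O}(\alpha_s^4Y)$ correction to the spectrum, and all its transverse momentum logarithms at every order $\alpha_s^3(\alpha_sY)^n$. For Higgs production with a 25 GeV veto, the full ${\cal O}(\alpha_s^3)$ loss of signal is six times the known leading logarithm evaluated with hard scale $m_W$.

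## I. Introduction

Weak boson fusion gives direct access to the couplings which break the electroweak symmetry. Its signature at hadron colliders is a pair of forward jets with little activity between them [1], and a veto on central jets is a standard way to reduce backgrounds. Measuring couplings therefore requires knowing how often the signal itself fails the veto.

Duff and Zeppenfeld [2] addressed this question at ${\cal O}(\alpha_s)$ for $qq\to qqW^+W^-$ and found radiation into the gap to be strongly suppressed. Higgs production with three jets has since been calculated at next-to-leading order [3]. Without gluon exchange between the quark lines, the two-jet process is known at NNLO, and at N$^3$LO when inclusive over radiation [4]. The NNLO effect of such exchange was obtained in the eikonal approximation by Liu, Melnikov and Penin [5] and refined in Refs. [6]. It is almost entirely virtual.

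At higher orders the phases from gluon exchange do induce radiation, and they give rise to super-leading logarithms of the veto scale $Q_0$ [7]. Becher, Neubert and Shao resummed these [8]. For color singlet exchange their series begins with $\alpha_s^3\ln^3(\mu_h/Q_0)$. The closest work to ours is the recent application to weak boson fusion by Becher *et al.* [9], who find a correction of $-1.3\%$ at $Q_0=25$ GeV for a hard scale $\mu_h\sim m_W$. That calculation keeps the highest logarithm at each order. The logarithm is only about one, however, and $\mu_h$ has to be chosen by hand.

In this paper we calculate the complete ${\cal O}(\alpha_s^3)$ term in the limit of a wide gap. To our knowledge, nothing beyond its highest logarithm has been given before. Section II derives the amplitude, and the integrals are collected in an Appendix. Section III gives the gluon spectrum and extends it to all orders in $\alpha_sY$. Section IV treats the jet veto, recovers the coefficients of Ref. [8] as a check, and shows that the terms omitted there dominate at realistic $Q_0$.

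## II. Calculational Methods

We consider
$$q_1q_2\to q_3q_4\,X\,g ,\tag{1}$$
where $X$ is a color singlet such as $H$ or $W^+W^-$. Either quark may be an antiquark. The tagging jets have rapidities $y_3>y_4$, with $Y=y_3-y_4$, and the gluon has rapidity $y$ and transverse momentum $k$. Transverse vectors are written as complex numbers, so that $k=k_x+ik_y$ and $k_T=|k|$.

We take $\hat s\to\infty$ at fixed masses and transverse momenta, with $X$ and the gluon far in rapidity from both tagging jets. No ordering between $X$ and the gluon is needed. All results refer to the leading power in this limit.

As in Ref. [2], the electroweak bosons couple only to the two tagged quark lines. Graphs in which they couple to a further quark line, open or closed, involve other electroweak charges and are separately invariant under QCD gauge transformations. They include $g^*V\to q\bar q$, which also yields central jets and is contained in the NNLO results [4]. Such contributions must be added to ours.

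We use two standard results of high energy scattering. The first is the eikonal representation [10]. Each fast quark acts as a Wilson line $U_j$ along its light-like direction $n_j$, and the amplitude for producing a central state $\Omega$ is
$$i{\cal M}_\Omega(p_3)=2\hat s\int d^2b\;e^{-ip_3\cdot b}\,S_\Omega(b),\qquad S_\Omega(b)=\langle\Omega|\,{\rm T}\,U_1(b)U_2(0)\,|0\rangle .\tag{2}$$
Here $p_3$ is the transverse momentum of quark 3, and $p_4$ is fixed by momentum conservation.

Color and electroweak generators commute, so each $U_j$ is the product of a QCD and an electroweak Wilson line. In our class of graphs the two kinds of gauge field have no other coupling to each other. For any set $C$ of central partons it follows that
$$S_{XC}(b)=S_X(b)\,S_C(b),\tag{3}$$
where $S_X$ is purely electroweak and $S_C$ is pure QCD. For $X=H$ without real emission, this is the factorization used in Ref. [5].

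Eq. (3) implies a selection rule. Suppose that no chain of QCD propagators joins the two lines. The part of the graph attached to line $j$ is then invariant under translations along $n_j$. It is therefore proportional to $\delta(n_j\cdot K)$, where $K$ is the total momentum of the partons it emits. Every real central parton has $n_j\cdot k>0$, so the graph vanishes. Forward radiation only replaces $U_j$ by a product of Wilson lines along $n_j$ [10], which does not affect the argument.

A graph which joins the lines and emits $n$ partons is at least of order $g_s^{n+2}$. Hence the central rate vanishes at ${\cal O}(\alpha_s)$, in accord with Ref. [2], and also at ${\cal O}(\alpha_s^2)$. At ${\cal O}(\alpha_s^3)$ it is given entirely by the square of the ${\cal O}(g_s^3)$ one-gluon amplitude.

The second standard result is the multi-Regge form of QCD amplitudes [11]. For $qq\to qqg$, with transverse momentum $l$ transferred from quark 1, Lipatov's vertex gives
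$${\cal M}_g^{+}=2\sqrt2\,\hat s\,g_s^3\,f^{abc}T_1^bT_2^c\,\frac{1}{k\,l\,(\bar l-\bar k)}\tag{4}$$
up to an $l$-independent phase. For the opposite helicity the last factor is complex conjugated. The same vertex describes radiation from two color charges at fixed impact parameter [12].

Let ${\cal M}_0(p)$ be the Born amplitude for $qq\to qqX$, at fixed momenta of $X$ and with transverse momentum $p$ for quark 3. The product (3) becomes a convolution, and the one-loop amplitude for process (1) is, up to a phase,
$${\cal M}^\pm_{Xg}=\frac{\sqrt2\,g_s^3}{4\pi k_T}\,f^{abc}T_1^bT_2^c\,A_\pm,\qquad A_+=\int\frac{d^2l}{\pi}\,\frac{{\cal M}_0(p_3+l)}{l\,(\bar l-\bar k)} .\tag{5}$$
In $A_-$ the denominator is conjugated. The poles at $l=0$ and $l=k$ are integrable. This is as it must be, since one-loop infrared divergences are proportional to the tree amplitude, which vanishes here.

The color average of $|f^{abc}T_1^bT_2^c|^2$ is $C_F/2$, and the gluon phase space is $dy\,d^2k/16\pi^3$. Writing the Born cross section as $d\sigma_0=|{\cal M}_0|^2d\Phi$, we obtain
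$$\frac{d\sigma}{d\Phi\,dy\,d^2k}=\frac{C_F\alpha_s^3}{4\pi^2k_T^2}\left(|A_+|^2+|A_-|^2\right).\tag{6}$$
This is fully differential and independent of $y$. The amplitude (5) does not contribute at next-to-leading order [3], because its color structure is orthogonal to that of the tree graphs.

For Higgs production by the fusion of bosons of mass $m_V$,
$${\cal M}_0(p)=\frac{{\cal N}}{(|p|^2+m_V^2)(|p+p_H|^2+m_V^2)},\tag{7}$$
with ${\cal N}$ independent of $p$. A Feynman parameter and Eq. (A3) give
$$A_+=-{\cal N}\int_0^1dx\,\frac{\partial}{\partial m^2}\left[\frac{1}{P(\bar P+\bar k)+m^2}\ln\frac{(|P|^2+m^2)(|P+k|^2+m^2)}{m^2k_T^2}\right],\tag{8}$$
where $P=p_3+xp_H$ and $m^2=m_V^2+x(1-x)|p_H|^2$. For $k_T\to0$ this becomes
$$A_\pm\to{\cal M}_0\left[\ln(m_V^2/k_T^2)+f^{(1)}(p_3,p_4)\right].\tag{9}$$
Here $f^{(1)}$ is exactly the one-loop function in Eq. (9) of Ref. [5], with $r_1=|P|^2$ and $r_2=m^2$. The emitted gluon's $k_T$ has replaced the infrared regulator of that calculation.

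## III. Color Exchange and the Rapidity Plateau

We now integrate over $p_3$, allowing arbitrary cuts on $X$. We assume that the resulting Born cross section $\sigma_0$ is finite, as it is for the Higgs signal. The electroweak process then enters only through the form factor
$$F(q_T^2)=\frac1{\sigma_0}\int d\Phi\;{\cal M}_0(p_3)\,{\cal M}_0^*(p_3-q),\qquad F(0)=1,\tag{10}$$
averaged over the direction of $q$. It is the Fourier transform of the distribution of the transverse distance between the two quarks.

In the square of Eq. (5), let $l$ and $l'=l-q$ be the loop momenta of the amplitude and of its conjugate. The $p_3$ integral produces $F$, and the $l$ integral at fixed $q$ is done in the Appendix. The spectrum is
$$\frac{k_T^2}{\sigma_0}\frac{d\sigma}{dy\,dk_T^2}=\frac{C_F\alpha_s^3}{2\pi}\,R,\qquad R=\int_0^\infty\frac{dq_T^2}{q_T^2+k_T^2}\,F(q_T^2)\,c(t),\qquad t=\frac{q_T^2}{k_T^2},\tag{11}$$
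where at this order $c$ equals
$$c_0(t)=2\,|\ln t| .\tag{12}$$

For inclusive Higgs production, Eq. (7) makes $F$ the square of a two-dimensional bubble integral, $m_V^2\int_0^1dx/[m_V^2+x(1-x)q_T^2]$. Thus
$$F=\frac{\theta^2}{\sinh^2\theta},\qquad q_T=2m_V\sinh\frac\theta2 .\tag{13}$$
The height of the plateau does not depend on the Higgs boson mass.

Corrections enhanced by powers of $Y$ also follow from Eq. (3). At leading logarithmic accuracy in $Y$, $S_C$ is the multi-Regge amplitude [11]. It has one Lipatov vertex per emitted gluon and a factor $(|l|^2/\lambda^2)^{-N_c\alpha_s\Delta y/2\pi}$ for each $t$-channel gluon spanning a rapidity interval $\Delta y$, with $\lambda$ an infrared regulator. Define
$$\xi_1=\frac{N_c\alpha_s}{2\pi}(y_3-y),\qquad \xi_2=\frac{N_c\alpha_s}{2\pi}(y-y_4),\qquad \xi=\xi_1+\xi_2 .$$

The amplitude and its conjugate emit the same gluons, so $q=l-l'$ is constant along the ladder. The $p_3$ integral therefore gives the same $F$ as before. The unobserved gluons on either side of the measured one sum to a function $\phi_\xi$, with $\phi_0=1$, which obeys the non-forward BFKL equation for $\lambda\to0$:
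$$\partial_\xi\phi_\xi(l,l')=2\int\frac{d^2\kappa}{\pi(|\kappa|^2+\lambda^2)}\,{\rm Re}\!\left[\frac{l\,\bar l'}{(l+\kappa)(\bar l'+\bar\kappa)}\right]\phi_\xi(l+\kappa,l'+\kappa)-\ln\frac{|l|^2|l'|^2}{\lambda^4}\,\phi_\xi(l,l').\tag{14}$$
Eq. (11) then holds at all orders $\alpha_s^3(\alpha_sY)^n$, with
$$c(t)=(q_T^2+k_T^2)\left\langle{\rm Re}\int\frac{d^2l}{\pi}\,\frac{\phi_{\xi_1}(l,l')\,\phi_{\xi_2}(l-k,l'-k)}{l\,\bar l'\,(\bar l-\bar k)(l'-k)}\right\rangle .\tag{15}$$
The brackets denote the average over the direction of $k$.

The Appendix derives two results from Eq. (15). The first is the exact ${\cal O}(\alpha_s^4Y)$ term. With $c=c_0+\xi c_1+\dots$ and $r=\min(t,1/t)$,
$$c_1(t)=\ln^2t-2\,|\ln t|\ln t+4\,|\ln t|\ln(1+r)+4\,{\rm Li}_2(r)-4\,{\rm Li}_2(-r).\tag{16}$$
The plateau thus remains flat at this order.

The second result holds at every order in $\xi_1$ and $\xi_2$. Up to inverse powers of $t$,
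$$c(t)=h(\xi)-\frac2\xi\,E(\xi)E(\xi_1)E(\xi_2)\,t^{-\xi},\qquad E(\xi)=e^{-2\gamma_E\xi}\,\frac{\Gamma(1-\xi)}{\Gamma(1+\xi)} .\tag{17}$$
Here $h=q_T^2\int(d^2l/\pi)\,\phi_\xi/(|l|^2|l'|^2)$ is the Mueller–Tang amplitude for elastic quark scattering. Its known form, including all conformal spins [13], is
$$h(\xi)=\frac4\pi\sum_{j=-\infty}^\infty\int_{-\infty}^\infty d\nu\;\frac{(\nu^2+j^2)\,e^{4\xi[\psi(1)-{\rm Re}\,\psi(\frac12+|j|+i\nu)]}}{[\nu^2+(j-\frac12)^2]\,[\nu^2+(j+\frac12)^2]} .\tag{18}$$
Its pole $2/\xi$ cancels in Eq. (17). Since $E=1+{\cal O}(\xi^3)$, the logarithms in Eq. (17) begin with $2\ln t-\xi\ln^2t$, in agreement with Eqs. (12) and (16). Related connections between gluon-exchange phases and Regge evolution appear in Refs. [14].

To convert Eq. (17) into a spectrum, set $\tau=q_T^2/m_V^2$ and
$$\mu(s)=s\int_0^\infty d\tau\,\tau^{s-1}F=-\int_0^\infty d\tau\,\tau^s\,\frac{dF}{d\tau}=\sum_{n\ge0}\mu_n\frac{s^n}{n!},\qquad\mu_0=1 .\tag{19}$$
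Differentiate Eq. (11), written as an integral over $t$, with respect to $\ell_k=\ln(m_V^2/k_T^2)$. Up to powers of $k_T/m_V$,
$$\frac{\partial R}{\partial\ell_k}=h(\xi)-\frac2\xi\,E(\xi)E(\xi_1)E(\xi_2)\,\mu(-\xi)\,e^{-\xi\ell_k}.\tag{20}$$
This fixes all $n+2$ logarithms in the spectrum at order $\alpha_s^3(\alpha_sY)^n$. For $n\le1$, Eq. (A7) supplies the constant as well:
$$R=\ell_k^2+2\mu_1\ell_k+\mu_2+\xi\left[16\zeta_3-\tfrac13\left(\ell_k^3+3\mu_1\ell_k^2+3\mu_2\ell_k+\mu_3\right)\right]+{\cal O}(\xi^2).\tag{21}$$

## IV. QCD Effects on Central-Jet-Vetoing

Take the tagging jets to be the most forward and most backward jets. We veto jets with $k_T>Q_0$ in a window of width $\Delta y$ well inside the gap. At ${\cal O}(\alpha_s^3)$ the window contains at most one gluon, so the efficiency $\varepsilon$ does not depend on the jet algorithm. Integrating Eq. (11) over $k_T$ gives
$$1-\varepsilon=\frac{C_F\alpha_s^3}{2\pi}\,\Delta y\;W,\qquad W=\int_0^\infty\frac{dq_T^2}{q_T^2}\,F(q_T^2)\;w\!\left(\frac{q_T^2}{Q_0^2}\right).\tag{22}$$
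With $u(T)=\ln T\,\ln(1+T)+{\rm Li}_2(-T)$, the weight is
$$w(T)=\int_0^T\frac{c_0(t)\,dt}{1+t}=\begin{cases}-2u(T),&T\le1,\\ \pi^2/3+2u(T),&T\ge1.\end{cases}\tag{23}$$

These expressions hold for any $Q_0$. For small $Q_0$, with $\ell=\ln(m_V^2/Q_0^2)$, the Appendix shows that up to power corrections
$$W=\tfrac13\ell^3+\mu_1\ell^2+\mu_2\ell+\tfrac13\mu_3+6\zeta_3 .\tag{24}$$
For Higgs production, $\mu_1=3-\frac74\zeta_3$, and the other moments are given in Eq. (A13). Including the first power correction,
$$W=\tfrac13\ell^3+0.896\,\ell^2+3.378\,\ell+9.2-\frac{Q_0^2}{3m_V^2}\left(\ell^2+4.43\,\ell+5.06\right)+\dots\tag{25}$$

At fixed tagging jet momenta, Eq. (9) gives instead $W=\frac13(\ell+f^{(1)})^3$ plus a constant, again up to power corrections. The choice $\mu_h^2=m_V^2\exp f^{(1)}$ therefore reproduces all three logarithms event by event. The constant is determined by Eqs. (6) and (8).

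Ref. [8] provides an independent check. For forward singlet exchange, its first term is $1-\varepsilon=(4C_F/3\pi)\,\alpha_s^3\,\Delta y\,\ln^3(\mu_h/Q_0)$. This is the $\ell^3/3$ term of Eq. (24).

The check extends to all orders. The only nonzero singlet color traces in Ref. [8] are $C_{0n}=-2^9\pi^2C_F(4N_c)^n\Delta y\,\sigma_0$. They multiply $(\alpha_s/4\pi)^{n+3}$ and $n+3$ ordered scale integrals, $n$ of which carry a factor $\ln(\mu^2/\hat s)$. In our limit this factor is $-Y$, and the integrals give $(-Y)^n(\ell/2)^{n+3}/(n+3)!$. The part of $1-\varepsilon$ linear in $\Delta y$ then corresponds to
$$W=2\sum_{n\ge0}\frac{(-\xi)^n\,\ell^{\,n+3}}{(n+3)!}.\tag{26}$$
The same series follows by integrating the highest logarithms of Eq. (20), namely $2(1-e^{-\xi\ell_k})/\xi$, twice.

Table I shows the size of the new terms. At $Q_0=25$ GeV the full coefficient is six times the leading logarithm with $\mu_h=m_W$. The leading logarithm alone would need $\mu_h\approx210$ GeV to reproduce it.

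**Table I.** The ${\cal O}(\alpha_s^3)$ coefficient $W$ for Higgs production with $m_V=80.4$ GeV. The last column uses Eq. (25) and $\alpha_s=0.12$.

| $Q_0$ (GeV) | $\ell^3/3$ | Eq. (24) | Eq. (25) | $(1-\varepsilon)/\Delta y$ |
|---|---|---|---|---|
| 20 | 7.2 | 32.7 | 32.2 | 1.2% |
| 25 | 4.3 | 26.2 | 25.6 | 0.9% |
| 30 | 2.6 | 21.9 | 21.1 | 0.8% |

The next order also behaves differently from its leading logarithm, which is negative for all $k_T<m_V$. For Higgs production the bracket in Eq. (21) changes sign near $k_T=25$ GeV and is positive above it.

These numbers are asymptotic parton-level values rather than fiducial LHC predictions. They omit finite-energy corrections, effects near the edges of the gap, tagging jet cuts and the underlying event, and the scale of $\alpha_s$ is not fixed at this order. Beyond ${\cal O}(\alpha_s^3)$ we have calculated the one-gluon inclusive spectrum, which determines $1-\varepsilon$ only to first order in $\Delta y$. We have also kept only the highest power of $Y$ at each order, so the remaining terms in the series of Refs. [8,9] are complementary to ours.

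The suppression found in Ref. [2] thus does not improve indefinitely as the gap widens. It reaches a floor, given by Eq. (22), of about one percent per unit of rapidity at current veto scales. This suggests that leading logarithmic estimates substantially understate the loss of signal from quark rescattering.

## Appendix: Transverse Momentum Integrals

### 1. Basic integrals

Expanding in geometric series and averaging over the phase of $l$ at fixed $\rho=|l|^2$ gives
$$\left\langle\frac1{(l-a)(\bar l-\bar c)}\right\rangle=\frac{\Theta(\rho-\max(|a|^2,|c|^2))-\Theta(\min(|a|^2,|c|^2)-\rho)}{\rho-a\bar c}.\tag{A1}$$
Write $I[\varphi]=\int_{|l|<\Lambda}(d^2l/\pi)\,\varphi(\rho)/[(l-a)(\bar l-\bar c)]$. Integration over $\rho$ yields, for $\Lambda\to\infty$,
$$I[1]=\ln\frac{\Lambda^2}{|a-c|^2},\tag{A2}$$
$$I\!\left[\frac1{\rho+m^2}\right]=\frac1{a\bar c+m^2}\ln\frac{(|a|^2+m^2)(|c|^2+m^2)}{m^2|a-c|^2},\tag{A3}$$
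$$I[\ln\rho]=\tfrac12\ln^2\Lambda^2+\tfrac12\ln|a|^2\ln|c|^2-\tfrac12\ln|a-c|^2\ln|ac|^2+2iD(a/c).\tag{A4}$$
Here $D(z)={\rm Im\,Li}_2(z)+\ln|z|\arg(1-z)$ is the Bloch–Wigner function, which obeys $D(1-z)=D(1/z)=-D(z)$.

### 2. The kernels $c_0$ and $c_1$

Choose axes and units such that $q=1$, and let $L=\ln|k|^2=-\ln t$. The denominator of Eq. (15) decomposes as
$$\frac1{(1+k)(1-\bar k)}\left[\frac1{l-1-k}-\frac1l\right]\left[\frac1{\bar l-1}-\frac1{\bar l-\bar k}\right].\tag{A5}$$
By Eq. (A2), the two brackets integrate to $-2L$.

For $|k|<1$ and $\varphi$ holomorphic in the unit disk, Cauchy's theorem gives
$$\left\langle\frac{\varphi(k)}{(1+k)(1-\bar k)}\right\rangle=\frac{\varphi(r)}{1+r},\qquad\left\langle\frac{\varphi(\bar k)}{(1+k)(1-\bar k)}\right\rangle=\frac{\varphi(-r)}{1+r},\tag{A6}$$
with $r=|k|^2$. For $|k|>1$ put $z=1/k$. The prefactor becomes $-|z|^2/[(1+z)(1-\bar z)]$, and Eq. (A6) applies to $z$. Together the two cases give $c_0=2|L|$, which is Eq. (12).

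Inserting Eq. (A3) with $m=\lambda$ into Eq. (14) gives
$$\phi_\xi=1+\xi\ln\frac{|l|^2|l'|^2}{q_T^4}+{\cal O}(\xi^2).$$
The substitutions $l\leftrightarrow l'$ and $(l,l')\to(k-l,k-l')$ each conjugate the denominator of Eq. (15) and reverse $q$. All four logarithms at first order therefore have the same averaged integral, and it suffices to insert $2\xi\ln|l|^2$.

By Eq. (A4), the brackets in Eq. (A5) with weight $\ln|l|^2$ integrate to
$$B=-\tfrac12L^2-L\ln|1+k|^2-4iD(-k).$$
Separating holomorphic and antiholomorphic parts,
$$B=\begin{cases}-\frac12L^2-2L\ln(1+k)-2\,{\rm Li}_2(-k)+2\,{\rm Li}_2(-\bar k),&|k|<1,\\[2pt]-\frac32L^2-2L\ln(1+z)+2\,{\rm Li}_2(-z)-2\,{\rm Li}_2(-\bar z),&|k|>1.\end{cases}$$
Applying Eq. (A6) and multiplying by $2(1+|k|^2)$ gives Eq. (16).

The constants in Eq. (21) are
$$\int_0^\infty\!dt\left[\frac{c_0}{1+t}-\Theta(t-1)\frac{2\ln t}{t}\right]=0,\qquad\int_0^\infty\!dt\left[\frac{c_1}{1+t}+\Theta(t-1)\frac{\ln^2t}{t}\right]=16\zeta_3 .\tag{A7}$$
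In the second integral, the $\ln^2t$ terms give $\frac92\zeta_3$ from $t<1$ and $\frac32\zeta_3$ from $t>1$. The $\ln(1+r)$ term gives $3\zeta_3$ and the dilogarithms give $7\zeta_3$.

### 3. All orders at large $t$

We first need $\phi_\xi$ for $|l|\ll q_T$, order by order in $\xi$. In Eq. (14) the region $|\kappa|\gg|l|$ is suppressed by $|l|/|\kappa|$, so we may set $l'+\kappa=l'=-q$. Averaging over the direction of $l+\kappa$, the integral acting on $(|l|^2/q_T^2)^\gamma$ multiplies it by $\ln(|l|^2/\lambda^2)+\chi(\gamma)$, where
$$\chi(\gamma)=\int_0^1dx\,\frac{x^\gamma+x^{-\gamma}-2}{1-x}=\frac{d\ln E(\gamma)}{d\gamma}.$$
The full right-hand side of Eq. (14) therefore multiplies this power by $\ln(|l|^2/q_T^2)+2\chi(\gamma)$. The solution with $\phi_0=1$ is
$$\phi_\xi=E(\xi)^2\left(|l|^2/q_T^2\right)^\xi .\tag{A8}$$
The power is known from Bartels *et al.*, and the soft two-Reggeon wave function was solved by Caron-Huot *et al.* [15]. The derivation is included here to fix the normalization.

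Now take $k_T\ll\Lambda\ll q_T$. Split the integral in Eq. (15) into the disks $|l|<\Lambda$ and $|l'|<\Lambda$ and the remainder. In the first disk, $\bar l'(l'-k)\to q_T^2$ and Eq. (A8) applies to both factors of $\phi$. We use the complex beta integral
$$\int\frac{d^2z}{\pi}\,z^{\alpha-1}\bar z^{\alpha'-1}(1-z)^{\beta-1}(1-\bar z)^{\beta'-1}=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(1-\alpha'-\beta')}{\Gamma(1-\alpha')\Gamma(1-\beta')\Gamma(\alpha+\beta)}$$
with $\alpha=\alpha'-1=\xi_1$ and $\beta-1=\beta'=\xi_2$. Subtracting the tail $|l|>\Lambda$ for $\xi<0$ and continuing in $\xi$ gives, up to powers of $k_T/\Lambda$,
$$\int_{|l|<\Lambda}\frac{d^2l}{\pi}\,\frac{|l|^{2\xi_1}|l-k|^{2\xi_2}}{l\,(\bar l-\bar k)}=\frac1\xi\left[\Lambda^{2\xi}-\frac{E(\xi)}{E(\xi_1)E(\xi_2)}\,k_T^{2\xi}\right].\tag{A9}$$
The second disk contributes equally. Multiplied by $E(\xi_1)^2E(\xi_2)^2q_T^{-2\xi}$, the $k_T^{2\xi}$ terms give the second term of Eq. (17).

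Outside the disks we may set $k=0$. The $\Lambda^{2\xi}$ terms are exactly the $k=0$ integrals over the disks for $\xi>0$. They complete the remainder to
$$q_T^2\int\frac{d^2l}{\pi}\,\frac{\phi_{\xi_1}\phi_{\xi_2}}{|l|^2|l'|^2}.$$
The kernel of Eq. (14) is symmetric with respect to the measure $d^2l/(|l|^2|l'|^2)$. The derivatives of this integral with respect to $\xi_1$ and $\xi_2$ are therefore equal, so it depends only on their sum. Setting $\xi_2=0$ identifies it as $h(\xi)$, which establishes Eq. (17).

### 4. The veto coefficient

Let $G(s)=\mu(s)/s$ be the Mellin transform of $F$, and define
$$K(s)=\int_0^\infty dt\,\frac{t^{-s}c_0(t)}{1+t}=2\sum_{n\ge0}(-1)^n\left[\frac1{(n+s)^2}+\frac1{(n+1-s)^2}\right].$$
The series shows that $K(s)=2/s^2+6\zeta_3s+{\cal O}(s^3)$ and $K(s-1)=4/(s-1)^2-K(s)$. Eq. (22) becomes
$$W=\int\frac{ds}{2\pi i}\;e^{s\ell}\,\frac{K(s)G(s)}{s},\tag{A10}$$
with the contour just to the right of the imaginary axis. The residue at $s=0$ is Eq. (24).

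For Higgs production, $F=\theta^2[1/\tau-1/(\tau+4)]$, so that $G=G_1-G_2$. The series $\theta^2=2\sum_{n\ge1}(-1)^{n-1}\tau^n\,\Gamma(n)^2/\Gamma(2n+1)$ gives
$$G_1(s)=\frac{2\pi\,\Gamma(1-s)^2}{\sin(\pi s)\,\Gamma(3-2s)}=\frac1s\left[1+3s+7s^2+(15-2\zeta_3)s^3+\dots\right].\tag{A11}$$
With $x=e^{-\theta}$, the second term is
$$G_2(s)=\sum_{n\ge0}J_n\frac{s^n}{n!},\qquad J_n=\int_0^1dx\,\frac{\ln^2x}{1-x^2}\,\ln^n\frac{(1-x)^2}{x}.\tag{A12}$$
Expanding in $x$ and integrating term by term,
$$J_0=\tfrac74\zeta_3,\qquad J_1=\frac{49\pi^4}{720}+\frac{\pi^2\ln^22-\ln^42}{6}-4\,{\rm Li}_4(\tfrac12)\approx5.311,\qquad J_2\approx23.2 .$$
Hence
$$\mu_1=3-J_0,\qquad\mu_2=14-2J_1,\qquad\mu_3=90-12\zeta_3-3J_2 .\tag{A13}$$

Finally, $F=4\theta^2/[\tau(\tau+4)]$ implies $G(s)=4G_2(s-1)$. It follows that
$$G(s-1)=G_1(s-1)-\tfrac14G(s)=-\frac1{3s}\left(1+1.214\,s+2.315\,s^2+\dots\right).$$
The residue of Eq. (A10) at $s=-1$ is then the power correction in Eq. (25).
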